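\documentclass[11pt]{article}

\title{Tight and Improved Bounds for Hardness Condensation\\ in the Query Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{fullpage,palatino}
\usepackage{hyperref}
\hypersetup{colorlinks,linkcolor=blue,citecolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\zone}{\{0,1\}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\bs}{\mathsf{bs}}
\newcommand{\fbs}{\mathsf{fbs}}
\newcommand{\cert}{\mathsf{C}}
\newcommand{\uc}{\mathsf{UC}}
\newcommand{\ucmin}{\mathsf{UC}_{\min}}
\newcommand{\rqc}{\mathsf{R}}
\newcommand{\dqc}{\mathsf{D}}
\newcommand{\OR}{\mathsf{OR}}
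\newcommand{\AND}{\mathsf{AND}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\maketitle

\begin{abstract}
Suppose a Boolean function has complexity $K$ in some query measure. How much of this complexity can be kept by a restriction that leaves only $O(K)$ variables free? Kayal, Mittal, Nalli, Paraashar, Polisetty, Sarma and Saurabh (2026) showed for several measures that $\Omega(K^{1/2})$ can always be kept, and gave functions for which at most $\tilde O(K^{2/3})$ can be kept.

We lower the exponent $2/3$ for every measure for which it was proved. For deterministic query complexity, certificate complexity and unambiguous certificate complexity we obtain $O(\sqrt K\log K)$, so the optimal exponent is exactly $1/2$. We also obtain exponent $1/2$ for zero-error and bounded-error randomized query complexity, exponent $3/5$ for block sensitivity and fractional block sensitivity, and the bound $O(\log K)$ for $\AND$- and $\OR$-decision trees.

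We further show that polynomially many free variables do not suffice for lossless condensation. There is a function with certificate complexity and deterministic query complexity $\Theta(K)$ all of whose restrictions to $N$ variables have query complexity $O(K^{3/4}\log N)$. This answers a question of Kayal et al.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\emph{Hardness condensation} turns a hard function into one that has far fewer inputs and is about as hard. Buresh-Oppenheim and Santhanam \cite{BOS06} proposed it as an approach to circuit lower bounds, and Razborov \cite{Raz16} used it to prove trade-offs in proof complexity. G\"o\"os, Newman, Riazanov and Sokolov \cite{GNRS24} asked what can be achieved by the simplest such transformation, which fixes some variables to constants. For a complexity measure $\mc M$ the question reads as follows.
\begin{quote}
Given a Boolean function $f$, how large can $\mc M(f|_\rho)$ be made by a restriction $\rho$ with $O(\mc M(f))$ free variables?
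\end{quote}
If the answer is always $\Omega(\mc M(f))$, then $\mc M$ \emph{condenses losslessly}. Sensitivity and degree do. In general, we call the supremum of all $\alpha$ for which $\Omega(\mc M(f)^\alpha)$ is always attainable the \emph{condensation exponent} of $\mc M$.

G\"o\"os et al.\ showed that the exponent of deterministic query complexity $\dqc$ lies in $[1/3,3/4]$. Their upper bound also holds for randomized query complexity $\rqc$. Kayal, Mittal, Nalli, Paraashar, Polisetty, Sarma and Saurabh \cite{KMN26} narrowed the interval for $\dqc$ to $[1/2,2/3]$. They obtained the same interval for block sensitivity $\bs$, fractional block sensitivity $\fbs$ and certificate complexity $\cert$. They also proved the upper bound $2/3$ for zero-error query complexity $\rqc_0$ and for $\AND$- and $\OR$-decision trees. To our knowledge these are the best bounds to date. For the unambiguous certificate measures, even lossless condensation had not been ruled out.

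Several related problems have been settled since. Mackenzie \cite{Mac26}, improving on Hrube\v s \cite{Hru24}, proved that deterministic \emph{communication} complexity condenses losslessly. Pabbaraju \cite{Pab26} removed the logarithmic losses from the quadratic separation of Balodis et al.\ \cite{BBGJK21} between certificate complexity and unambiguous DNF width. Ben-David and Kothari \cite{BK26} gave a function with $\rqc=\tilde O(\sqrt{\cert})$. We use ideas from the last two constructions. Block sensitivity is also now known to be superquadratic in sensitivity for some functions \cite{OAI26}. Such separations do not by themselves bound a condensation exponent, since for that the \emph{larger} measure must drop under every small restriction.

In this paper we determine the exponent for $\dqc$, for $\cert$, for the unambiguous certificate measures and for $\AND$- and $\OR$-decision trees. For $\bs$, $\fbs$, $\rqc_0$ and $\rqc$ we improve the upper bound, but a gap remains.

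\subsection{Our Results}

Our first result (Section~\ref{sec:bs}) concerns block sensitivity. The exponent $2/3$ in \cite[Theorem~1.1]{KMN26} comes from a Rubinstein-type function, and it is shown there that no choice of parameters in that function does better.

\begin{theorem}
\label{thm:bs}
For every large enough integer $q$ there is a Boolean function $f$ on $q^7+q^5$ variables with $q^5\le\bs(f)\le\fbs(f)\le 2q^5$, such that every restriction $\rho$ with at most $N$ free variables satisfies
\[
\bs(f|_\rho)\le\fbs(f|_\rho)=O(q^3\log q+N/q^2).
\]
For $N=O(\bs(f))$ this is $O(\bs(f)^{3/5}\log\bs(f))$.
\end{theorem}

Our second result (Section~\ref{sec:query}) reaches the exponent $1/2$.

\begin{theorem}
\label{thm:query}
Let $k$ be a large enough multiple of $4$.
\begin{enumerate}[label=(\alph*)]
\item There is a Boolean function $f$ on $O(k^3\log k)$ variables with $\mc M(f)=\Theta(k^2)$ for all $\mc M\in\{\cert,\ucmin,\uc_1,\uc,\rqc_0,\dqc\}$, such that every restriction $\rho$ with $O(k^2)$ free variables satisfies
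\[
\mc M(f|_\rho)\le\dqc(f|_\rho)=O(k\log k)=O\big(\sqrt{\mc M(f)}\,\log\mc M(f)\big).
\]
\item There is a Boolean function $f$ on $O(k^3\log^2k)$ variables with $\rqc(f)=\Omega(k^2)$, such that every restriction $\rho$ with $O(\rqc(f))$ free variables satisfies $\rqc(f|_\rho)\le\dqc(f|_\rho)=O(k\log^2k)$.
\end{enumerate}
\end{theorem}

By \cite[Theorem~1.5]{KMN26}, for $\mc M\in\{\bs,\fbs,\cert,\ucmin,\uc_1,\uc,\dqc\}$ every $f$ has a restriction with $O(\mc M(f))$ free variables and $\mc M(f|_\rho)=\Omega(\sqrt{\mc M(f)})$. Part~(a) is therefore optimal up to one logarithmic factor for $\cert$, $\ucmin$, $\uc_1$, $\uc$ and $\dqc$.

For $\AND$- and $\OR$-decision trees, and for the measures $\dqc_0$ and $\dqc_1$ that charge for only one kind of answer, two elementary examples show that the loss can be exponential (also Section~\ref{sec:query}).

\begin{theorem}
\label{thm:and}
Let $\mc M\in\{\dqc_0,\dqc_1,\dqc_\wedge,\dqc_\vee\}$. For every large enough $n$ there is a Boolean function $f$ on $n$ variables with $\mc M(f)=\Theta(\log n)$, such that every restriction $\rho$ with at most $N$ free variables satisfies $\mc M(f|_\rho)\le\log(N+1)+1$. For $N=O(\mc M(f))$ this is $O(\log\mc M(f))$.
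\end{theorem}

Kayal et al.\ \cite[Section~6, Question~2]{KMN26} ask whether a constant fraction of $\mc M(f)$ can be kept when $\mathrm{poly}(\mc M(f))$ free variables are allowed. They note that this is true for block sensitivity, and they single out certificate complexity. We show in Section~\ref{sec:large} that the answer is negative.

\begin{theorem}
\label{thm:large}
For every large enough multiple $k$ of $4$ there is a Boolean function $f$ with $\mc M(f)=\Theta(k^4)$ for all $\mc M\in\{\cert,\ucmin,\uc_1,\uc,\rqc_0,\dqc\}$, such that for $N\ge2$ every restriction $\rho$ with at most $N$ free variables satisfies
\[
\mc M(f|_\rho)\le\dqc(f|_\rho)=O(k^3\log N).
\]
In particular, keeping a constant fraction of $\mc M(f)$ requires $2^{\Omega(\mc M(f)^{1/4})}$ free variables.
\end{theorem}

Finally, in Section~\ref{sec:positive} we prove a positive result for block sensitivity. It shows that the exponent $3/5$ is exact for the function in Theorem~\ref{thm:bs}.

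\begin{proposition}
\label{prop:positive}
For every non-constant Boolean function $f$ and every $b\in\zone$ there is a restriction $\rho$ with at most $2\,\bs_b(f)$ free variables such that $\bs(f|_\rho)\ge\big\lfloor\bs_b(f)/\sqrt{\cert_{1-b}(f)}\big\rfloor$.
\end{proposition}

Table~\ref{table:exponents} collects the resulting bounds.

\begin{table}[h]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
\textbf{Measure} & \textbf{Previous upper bound} & \textbf{New upper bound} & \textbf{Lower bound}\\
\hline
$\dqc,\ \cert$ & $2/3$ \cite{KMN26} & $1/2$ (Theorem~\ref{thm:query}) & $1/2$ \cite{KMN26}\\
\hline
$\ucmin,\ \uc_1,\ \uc$ & $1$ (trivial) & $1/2$ (Theorem~\ref{thm:query}) & $1/2$ \cite{KMN26}\\
\hline
$\dqc_0,\ \dqc_1,\ \dqc_\wedge,\ \dqc_\vee$ & $2/3$ \cite{KMN26} & $0$ (Theorem~\ref{thm:and}) & $0$ (trivial)\\
\hline
$\bs,\ \fbs$ & $2/3$ \cite{KMN26} & $3/5$ (Theorem~\ref{thm:bs}) & $1/2$ \cite{KMN26}\\
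\hline
$\rqc_0$ & $2/3$ \cite{KMN26} & $1/2$ (Theorem~\ref{thm:query}) & $1/3$ \cite{KMN26}\\
\hline
$\rqc$ & $3/4$ \cite{GNRS24} & $1/2$ (Theorem~\ref{thm:query}) & $1/3$ \cite{KMN26}\\
\hline
\end{tabular}
\caption{Bounds on condensation exponents. The first three rows are now tight.}
\label{table:exponents}
\end{table}

\subsection{Proof Ideas}

\noindent{\bf Block sensitivity:}
As in Rubinstein's function \cite{Rub95} and its modification in \cite{KMN26}, our function is an $\OR$ of clauses arranged in tables. Each clause asks for its own block of variables to be all ones. Inputs that satisfy different clauses of one table are far apart, so a restriction must spend many free variables to keep several of these clauses relevant. In \cite{KMN26} this distance is enforced by requiring the rest of the table to be zero. That makes the whole table sensitive at a $1$-input, which is the source of the exponent $2/3$.

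Our clauses require only that no other block of the table is \emph{detected}. The detectors are random DNFs. They fire on a Hamming neighbourhood of the other clauses, yet the fact that none of them fires always has a fractional certificate much smaller than the table. They combine the half-size subsets of \cite{Pab26} with random sets of negative literals, in the spirit of \cite{BBGJK21}. The price is that refuting a clause may now take a whole term of a detector. We add marker bits so that at any input only a few clauses need such a refutation.\\[-2mm]

\noindent{\bf Query and certificate complexity:}
The examples of \cite{GNRS24,KMN26} are cheat-sheet functions \cite{ABK16}. They accept when the cell addressed by the input holds a certificate for that address. A restriction can spread its free variables over many cells and leave a small part of each certificate undetermined. We prevent this by writing each cell in an error-correcting code. A cell with few free bits then has at most one legal content, and this content is known before any query is made. Such cells are eliminated in bulk by querying popular variables. The other cells are few, and are eliminated in pairs. Both kinds of elimination appear in \cite{KMN26}; the code is what lets us apply them to separate sets of cells.

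For certificate complexity we apply this to Pabbaraju's DNF \cite{Pab26}. Storing ranks in the cells, and eliminating one of two cells by comparing their ranks, follows Ben-David and Kothari \cite{BK26}.\\[-2mm]

\noindent{\bf Large restrictions:}
We compose Pabbaraju's DNF with itself and give each of the exponentially many outer terms its own cell. A restriction leaves free bits in at most $N$ cells, and these can be told apart with only $O(k\log N)$ evaluations of the inner function. Every other cell is fixed, so it tells the algorithm in advance which inner terms to examine.\\[-2mm]

\noindent{\bf Organization of the paper:}
Section~\ref{sec:prelims} fixes notation. Sections~\ref{sec:bs}, \ref{sec:query} and~\ref{sec:large} contain the negative results, and Section~\ref{sec:positive} the positive one. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelims}

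We write $[n]=\{1,\dots,n\}$, $\log$ for the binary logarithm, $\dist$ for Hamming distance, and $\mathbf 0$ for an all-zero string. All functions are total. A \emph{restriction} $\rho$ fixes some variables to constants and leaves the others \emph{free}, and $f|_\rho$ is the resulting function. We recall the measures briefly; see \cite{BW02,KMN26} for more.

\begin{definition}[Sensitivity and certificate measures}
A set $B$ of variables is a \emph{sensitive block} at $x$ if flipping $B$ changes $f(x)$. The number of sensitive singletons is $\s(f,x)$, and the largest number of disjoint sensitive blocks is $\bs(f,x)$. The quantity $\fbs(f,x)$ is the largest total weight of a non-negative weighting of the sensitive blocks in which each variable lies in blocks of total weight at most $1$. A \emph{certificate} at $x$ is a set of variables whose values in $x$ determine $f$, and its least size is $\cert(f,x)$.

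For each of these measures, $\mc M(f)=\max_x\mc M(f,x)$, and $\mc M_b(f)$ is the maximum over $x\in f^{-1}(b)$.
\end{definition}

A \emph{term} is a conjunction of literals on distinct variables, and its \emph{width} is the number of literals. Two terms \emph{conflict} if some variable is positive in one and negative in the other.

\begin{definition}[Unambiguous certificates]
$\uc_b(f)$ is the least $w$ such that the indicator of $f^{-1}(b)$ is an $\OR$ of pairwise conflicting terms of width at most $w$. The maximum and the minimum over $b\in\zone$ are $\uc(f)$ and $\ucmin(f)$.
\end{definition}

\begin{definition}[Query measures]
$\dqc(f)$ is the least depth of a decision tree for $f$. The least worst-case number of queries of a randomized algorithm is $\rqc(f)$ if the algorithm may err with probability $1/3$, and $\rqc_0(f)$ if it never errs but may give up with probability $1/2$. For $b\in\zone$, $\dqc_b(f)$ is defined like $\dqc(f)$, counting only the queries answered by $b$. The measures $\dqc_\wedge(f)$ and $\dqc_\vee(f)$ are the least depths of trees that may query the $\AND$, respectively the $\OR$, of any set of variables.
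\end{definition}

\begin{fact}
\label{fact:relations}
For every $f$ we have $\s\le\bs\le\fbs\le\cert\le\rqc_0\le\dqc$, $\rqc\le\dqc$ and $\cert_b\le\uc_b\le\dqc$. Also $\cert(f,\mathbf 0)\le\dqc_0(f)\le\dqc_\wedge(f)\le\dqc(f)$.
\end{fact}

Taking the parity of $F$ with a fresh bit makes both $\cert_0$ and $\cert_1$ at least $\cert(F)$, and costs one more query. This gives the following.

\begin{fact}
\label{fact:xor}
Let $f(x,y)=F(x)\oplus y$, where $y$ is a single bit. Then $\cert(F)\le\mc M(f)\le\dqc(F)+1$ for all $\mc M\in\{\cert,\ucmin,\uc_1,\uc,\rqc_0,\dqc\}$, and $\dqc(f|_\rho)\le\dqc(F|_\rho)+1$ for every $\rho$.
\end{fact}

A non-negative weighting of the variables \emph{covers $y$ at $x$} if the variables on which $x$ and $y$ differ have total weight at least $1$. The next fact is weak linear programming duality.

\begin{fact}
\label{fact:dual}
If a weighting of total weight $W$ covers at $x$ every $y$ with $f(y)\ne f(x)$, then $\fbs(f,x)\le W$.
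\end{fact}

We also use the Chernoff bound for sampling without replacement, and the Gilbert--Varshamov bound.

\begin{fact}[see \cite{Hoe63}]
\label{fact:chernoff}
Let $Z$ be a uniformly random subset, of a prescribed size, of a finite set. If $X$ is fixed and $\mathbb E|Z\cap X|\ge\mu$, then $\Pr[\,|Z\cap X|\le\mu/2\,]\le e^{-\mu/8}$.
\end{fact}

\begin{fact}
\label{fact:code}
For every $m$ there is a map $\Enc\colon\zone^m\to\zone^{O(m)}$ such that $u$ is a prefix of $\Enc(u)$, and $\dist(\Enc(u),\Enc(u'))\ge m$ whenever $u\ne u'$.
\end{fact}

\section{Negative Results I: Block Sensitivity and Fractional Block Sensitivity}
\label{sec:bs}

This section proves Theorem~\ref{thm:bs}. We first construct the detectors, then define the function, and then bound its complexity before and after restriction.

Let $q$ be large and put $\Lambda=\lceil640\ln q\rceil$. Let $V$ be a set of $q^3$ variables, partitioned into \emph{chunks} $V_1,\dots,V_{q^2}$ of size $q$.

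\begin{lemma}[Detectors]
\label{lem:detectors}
There are terms $P_j$ and DNFs $Q_j$ over $V$, for $j\in[q^2]$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $P_j$ has width $q+\Lambda q^2$, and its set of positive variables is $V_j$. Every term of $Q_j$ has width $(\Lambda+1)q$ and has a positive variable in $V_j$.
\item If $P_j(y)=1$ and $\dist(x,y)\le q/2$, then $Q_j(x)=1$.
\item For every $x\in\zone^V$ there is a weighting of total weight $O(\Lambda q^2)$ that covers at $x$ every $y$ such that $Q_j(x)=0$ and $Q_j(y)=1$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an input $x$, let $X\subseteq V$ denote its set of ones. For each $j$, independently choose a uniformly random set $S_j\subseteq V\setminus V_j$ of size $\Lambda q^2$. A \emph{triple} is a tuple $(j,A,r)$ with $j\in[q^2]$, $A\subseteq V_j$, $|A|\ge q/2$ and $r\in[\Lambda q]$. Given the sets $S_j$, for each triple independently choose a uniformly random set $Z_{j,A,r}\subseteq S_j$ of size $\Lambda q$. Define
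\begin{align*}
P_j(x)=1&\iff V_j\subseteq X\text{ and }S_j\cap X=\emptyset,\\
T_{j,A,r}(x)=1&\iff V_j\cap X=A\text{ and }Z_{j,A,r}\cap X=\emptyset,
\end{align*}
and $Q_j=\bigvee_{A,r}T_{j,A,r}$. Part (a) is immediate.

The \emph{level} of a set $X\subseteq V$ is $h=\max\{1,\lceil|X|/q^2\rceil\}\in[q]$. There are at most $(q^3+1)^{hq^2}\le q^{4hq^2}$ sets of level $h$. For $X$ of level $h\ge2$, call an index $j$ \emph{poor} if $|S_j\cap X|<\Lambda hq/8$. Call a triple $(j,A,r)$ \emph{exceptional} if
\[
j\text{ is not poor},\qquad|A\mathbin{\triangle}(V_j\cap X)|<h,\qquad|Z_{j,A,r}\cap X|<h.
\]
We claim that each of the following statements holds with probability $1-o(1)$.
\begin{enumerate}[label=(\Roman*)]
\item For all $j$ and $A$, and all $D\subseteq V$ with $|D|\le q/2$, some $Z_{j,A,r}$ is disjoint from $D$.
\item Every $X$ of level at least $2$ has fewer than $q$ poor indices.
\item Every $X$ of level at least $2$ has fewer than $q^2$ exceptional triples.
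\end{enumerate}

For (I), condition on the sets $S_j$. Each $Z_{j,A,r}$ meets $D$ with probability at most $|D|/q\le1/2$, independently over $r$. So (I) fails with probability at most $q^2\,2^q\,(q^3+1)^{q/2}\,2^{-\Lambda q}=o(1)$.

For (II), fix $X$ of level $h\ge2$. Then $|X|>(h-1)q^2\ge hq^2/2$, and hence
\[
\mathbb E|S_j\cap X|\ge\frac{\Lambda}{q}\Big(\frac{hq^2}{2}-q\Big)\ge\frac{\Lambda hq}{4}.
\]
By Fact~\ref{fact:chernoff}, each $j$ is poor with probability at most $e^{-\Lambda hq/32}\le q^{-20hq}$, independently over $j$. A union bound over $X$ and over sets of $q$ indices shows that (II) fails with probability at most $\sum_{h\ge2}q^{4hq^2}q^{2q}q^{-20hq^2}=o(1)$.

For (III), condition on the sets $S_j$ and fix $X$ of level $h\ge2$. At most $q^2(q+1)^{h-1}\Lambda q\le q^{4h}$ triples meet the first two conditions for being exceptional. For each of them,
\[
\mathbb E|Z_{j,A,r}\cap X|=|S_j\cap X|/q\ge\Lambda h/8\ge2h.
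\]
So each meets the third condition with probability at most $e^{-\Lambda h/64}\le q^{-10h}$, independently. Thus (III) fails with probability at most $\sum_{h\ge2}q^{4hq^2}(q^{4h}q^{-10h})^{q^2}=o(1)$.

Fix an outcome in which (I), (II) and (III) hold. In the situation of (b), the set $A=V_j\cap X$ has size at least $q/2$, and $D=S_j\cap X$ has size at most $q/2$. By (I), $x$ satisfies some $T_{j,A,r}$. This proves (b).

For (c), let $h$ be the level of $X$. Call a chunk \emph{crowded} if it contains at least $q/4$ elements of $X$. The crowded chunks contain at most $4|X|$ variables in all. We add up the following weightings, using the last two only when $h\ge2$.
\begin{enumerate}[label=(W\arabic*)]
\item Weight $4/q$ on every variable. The total is $4q^2$.
\item Weight $1/h$ on every variable in $X$ or in a crowded chunk. The total is at most $5|X|/h\le5q^2$.
\item Weight $1$ on every variable of $V_j$, for every poor $j$. The total is at most $q^2$ by (II).
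\item Weight $1$ on the variable of one falsified literal of $T_{j,A,r}$, whenever $x$ falsifies this term and either the triple is exceptional, or $j$ is poor and $A=V_j\cap X$. The total is at most $q^2+\Lambda q^2$ by (III) and (II).
\end{enumerate}
Suppose $Q_j(x)=0$ and $y$ satisfies $T_{j,A,r}$. Then $x$ and $y$ differ on all of
\[
E_1=A\mathbin{\triangle}(V_j\cap X)\qquad\text{and}\qquad E_2=Z_{j,A,r}\cap X,
\]
and $E_1\cup E_2\neq\emptyset$ because $x$ falsifies the term. If $V_j$ is not crowded, then $|E_1|\ge q/4$ and (W1) covers $y$. Assume that $V_j$ is crowded. If $|E_1|\ge h$ or $|E_2|\ge h$, then (W2) covers $y$; this includes the case $h=1$. Otherwise $h\ge2$, and either the triple is exceptional or $j$ is poor. If $j$ is poor and $E_1\ne\emptyset$, then (W3) covers $y$. In the remaining cases (W4) covers $y$.
\end{proof}

\begin{definition}
\label{def:bs-function}
A \emph{table} is a string $z=(z^1,\dots,z^q)$ of $q$ \emph{layers} $z^l\in\zone^V$. For $j\in[q^2]$ let
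\[
G_j(z)=\bigwedge_{l=1}^q\Big(P_j(z^l)\wedge\bigwedge_{j'\ne j}\neg Q_{j'}(z^l)\Big).
\]
A \emph{group} consists of $q$ tables $z_1,\dots,z_q$ and $q^3$ \emph{marker} bits $u_{i,j}$, for $i\in[q]$ and $j\in[q^2]$. It has one \emph{clause} for each pair $(i,j)$. This clause holds if $u_{i,j}$ is the only marker of the group equal to $1$ (the \emph{marker condition}) and $G_j(z_i)=1$. The function $f$ is the $\OR$ of all clauses of $q^2$ groups on disjoint variables.
\end{definition}

Thus $f$ has $q^3$ tables, $q^5$ clauses and $q^7+q^5$ variables.

\begin{lemma}
\label{lem:tables}
Let $z,z'$ be tables.
\begin{enumerate}[label=(\alph*)]
\item If $G_j(z)=0$, then $\cert(G_j,z)\le(\Lambda+1)q$.
\item If $G_j(z)=1$, then a weighting of total weight $O(\Lambda q^3)$ covers at $z$ every zero of $G_j$.
\item If $G_j(z)=G_{j'}(z')=1$ and $j\ne j'$, then $\dist(z,z')>q^2/2$.
\end{enumerate}
\end{lemma}

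\begin{proof}
For (a), some layer falsifies a literal of $P_j$ or satisfies a term of $Q_{j'}$ with $j'\ne j$. That literal or term is a certificate. For (b), in each layer put weight $1$ on the variables of $P_j$ and add the weighting of Lemma~\ref{lem:detectors}(c). For (c), every layer has $P_j(z^l)=1$ and $Q_j((z')^l)=0$. By Lemma~\ref{lem:detectors}(b), the two tables differ in more than $q/2$ positions of each layer.
\end{proof}

\begin{lemma}
\label{lem:bs-unrestricted}
The function $f$ of Definition~\ref{def:bs-function} has $\bs_0(f)\ge q^5$, $\cert_0(f)\le2q^5$ and $\cert_1(f)\le q^4+q^3$.
\end{lemma}

\begin{proof}
We have $f(\mathbf 0)=0$. For a clause $(i,j)$ of a group, consider the block consisting of $u_{i,j}$ and of the chunk $V_j$ in every layer of $z_i$. By Lemma~\ref{lem:detectors}(a), flipping this block at $\mathbf 0$ satisfies the clause. These $q^5$ blocks are disjoint.

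To certify a $0$-input, reveal all $q^5$ markers. At most one clause per group passes its marker condition, and we refute it by Lemma~\ref{lem:tables}(a). This takes at most $q^5+(\Lambda+1)q^3\le2q^5$ variables. To certify a $1$-input, reveal the table of a satisfied clause and the markers of its group.
\end{proof}

\begin{lemma}
\label{lem:bs-restricted}
If $\rho$ has at most $N$ free variables, then $\fbs(f|_\rho)\le4N/q^2+O(\Lambda q^3)$.
\end{lemma}

\begin{proof}
Let $x$ be consistent with $\rho$. By Fact~\ref{fact:dual} it suffices to cover at $x$ every $y$ that is consistent with $\rho$ and has $f(y)\ne f(x)$. Any weight placed on fixed variables can be dropped afterwards.
\begin{description}
\item[Case 1: $f(x)=1$.] Choose a clause that $x$ satisfies. Put weight $1$ on the $q^3$ markers of its group, and use Lemma~\ref{lem:tables}(b) on its table. This covers every $y$ that violates the clause, with total weight $O(\Lambda q^3)$.

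\item[Case 2: $f(x)=0$.] Call a clause $(i,j)$ of a group \emph{near} if the table $z_i$ of that group, as set by $x$, is within distance $q^2/4$ of $G_j^{-1}(1)$. By Lemma~\ref{lem:tables}(c) and the triangle inequality, each table has at most one near clause. So there are at most $q^3$ near clauses.

Put weight $4/q^2$ on every free variable. This covers every $y$ consistent with $\rho$ that satisfies a clause which is not near. For each near clause whose marker condition fails at $x$, add weight $1$ on one marker that has the wrong value. At most $q^2$ clauses pass their marker condition at $x$, and each of them has $G_j(z_i)=0$. For each of these, add weight $1$ on every variable of the certificate from Lemma~\ref{lem:tables}(a). Now every $y$ that satisfies a near clause is covered too. The total weight is at most $4N/q^2+q^3+(\Lambda+1)q^3$.\qedhere
\end{description}
\end{proof}

Theorem~\ref{thm:bs} follows from Lemmas~\ref{lem:bs-unrestricted} and~\ref{lem:bs-restricted} and Fact~\ref{fact:relations}.

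\section{Negative Results II: Certificate and Decision Tree Complexity}
\label{sec:query}

This section proves Theorems~\ref{thm:query} and~\ref{thm:and}. We begin with one algorithm for restricted functions that serves both parts of Theorem~\ref{thm:query}.

\subsection{Coded cheat sheets}

The following averaging argument is of a standard kind; compare \cite{EH89} and the popular variables in \cite{KMN26}.

\begin{lemma}
\label{lem:split}
Consider a non-empty list of terms of width at most $w$, with repetitions allowed.
\begin{enumerate}[label=(\alph*)]
\item Suppose two independent uniformly random members conflict with probability at least $1/2$. Then some variable is positive in at least a $1/(4w)$ fraction of the list and negative in at least a $1/(4w)$ fraction.
\item Suppose the list has $t$ members and they conflict pairwise. Then $O(w\log t)$ adaptive queries suffice to falsify all but at most one of them.
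\end{enumerate}
\end{lemma}

\begin{proof}
Let $p_v$ and $n_v$ be the fractions of the list in which $v$ is positive and negative. Since $\sum_v(p_v+n_v)\le w$, we have
\[
\tfrac12\le\sum_v2p_vn_v\le2\sum_v\min\{p_v,n_v\}\,(p_v+n_v)\le2w\max_v\min\{p_v,n_v\}.
\]
This proves (a). For (b), as long as at least two terms are unfalsified, (a) applies to the list of unfalsified terms. Query the variable it provides. Either answer falsifies at least a $1/(4w)$ fraction of that list, so at most $\lceil4w\ln t\rceil$ queries are made.
\end{proof}

\begin{definition}[Coded cheat sheet]
\label{def:coded}
Let $\mc T$ be a family of terms of width at most $w$ in variables $x$. Suppose each $T\in\mc T$ has one of $t\ge2$ \emph{addresses}, and terms with different addresses conflict. Let $d\colon\mc T\to\zone^m\setminus\{\mathbf 0\}$ be an injective \emph{description} map.

The input consists of $x$ and one \emph{cell} $Y_a\in\zone^{O(m)}$ for each address $a$. The cell $Y_a$ \emph{accepts} if $Y_a=\Enc(d(T))$ for some $T\in\mc T$ that has address $a$ and is satisfied by $x$. The \emph{coded cheat sheet} is the function $F$ with $F(x,Y)=1$ if and only if some cell accepts.

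We say that $F$ has \emph{comparison cost} $c$ if for any two distinct addresses there is a decision tree of depth at most $c$ that, on every input, names one of the two cells that does not accept.
\end{definition}

An all-zero cell never accepts, because descriptions are non-zero. The description in an accepting cell can be read from its first $m$ bits.

\begin{lemma}
\label{lem:coded}
Let $F$ be a coded cheat sheet with comparison cost $c$. If $\rho$ has at most $N$ free variables, then $\dqc(F|_\rho)=O(w\log t+m+cN/m)$.
\end{lemma}

\begin{proof}
Call a cell \emph{open} if it has at least $m$ free variables, and \emph{closed} otherwise. The algorithm has three stages.
\begin{description}
\item[Stage 1:] There are at most $N/m$ open cells. While two of them remain, compare them and discard one. This takes at most $cN/m$ queries.
\item[Stage 2:] Distinct codewords differ in at least $m$ positions, so at most one codeword agrees with $\rho$ on a given closed cell $Y_a$. Discard the cell, without any query, unless there is such a codeword and it equals $\Enc(d(T_a))$ for a term $T_a$ with address $a$. A remaining closed cell $Y_a$ can accept only if $x$ satisfies $T_a$. The terms $T_a$ have different addresses, so they conflict pairwise. By Lemma~\ref{lem:split}(b), $O(w\log t)$ queries discard all but at most one closed cell.
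\item[Stage 3:] At most two cells remain. Read each of them, and check the term it encodes, if any. This takes $O(m+w)$ queries. Output $1$ if one of them accepts.
\end{description}
No accepting cell is ever discarded, so the output is correct.
\end{proof}

\subsection{Certificate complexity and deterministic query complexity}

We use a minor variant of Pabbaraju's unambiguous DNF \cite{Pab26}. We need its structure as well as its parameters, so we reproduce the construction and its short analysis.

The variables are $x_{j,i}$ for $j,i\in[k]$, and those with first index $j$ form \emph{bucket} $j$. For every pair $j\ne j'$ fix a permutation $\pi_{jj'}=\pi_{j'j}$ of $[k]$. For $A\subseteq[k]$ with $|A|\ge k/2$, define the \emph{rank} $r_{jj'}(A)=\min\{r:\pi_{jj'}(r)\in A\}$ and the term
\[
T_{j,A}=\bigwedge_{i\in A}x_{j,i}\ \wedge\ \bigwedge_{i\notin A}\neg x_{j,i}\ \wedge\ \bigwedge_{j'\ne j}\ \bigwedge_{r\le r_{jj'}(A)}\neg x_{j',\pi_{jj'}(r)}.
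\]

\begin{lemma}[after \cite{Pab26}]
\label{lem:pabbaraju}
The terms $T_{j,A}$ conflict pairwise. For large $k$, the permutations can be chosen so that every term has width at most $6k$.
\end{lemma}

\begin{proof}
Two terms with the same $j$ conflict inside bucket $j$. Let $j\ne j'$, and assume by symmetry that $r=r_{jj'}(A)\le r_{jj'}(A')$. Then $x_{j,\pi_{jj'}(r)}$ is positive in $T_{j,A}$ and negative in $T_{j',A'}$.

Choose the permutations independently and uniformly at random, and fix $j$ and $A$. The $k-1$ ranks $r_{jj'}(A)$ are independent, and each exceeds $i$ with probability at most $2^{-i}$. Hence $\mathbb E\,(3/2)^{r_{jj'}(A)}\le\sum_{i\ge1}2^{-i}(3/2)^i=3$. By Markov's inequality, the ranks sum to more than $5k$ with probability at most $3^k(2/3)^{5k}$. A union bound over at most $k2^k$ terms gives failure probability at most $k(64/81)^k<1$.
\end{proof}

Fix such permutations, with $k$ a multiple of $4$. Let $F_1$ be the coded cheat sheet of the terms $T_{j,A}$, where the address of $T_{j,A}$ is $(j,|A|)$. The description of $T_{j,A}$ lists, in fields of $O(\log k)$ bits, the index $j$, the counts $|A\cap[i]|$ for $i\in[k]$, and the ranks $r_{jj'}(A)$ for $j'\ne j$. Thus $w=6k$, $t\le k^2$ and $m=\Theta(k\log k)$.

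\begin{lemma}
\label{lem:F1-hard}
$\cert(F_1,\mathbf 0)\ge k^2/4$ and $\dqc(F_1)=O(k^2)$.
\end{lemma}

\begin{proof}
For the upper bound, read $x$. It satisfies at most one term, so at most one cell needs to be read.

For the lower bound, note that $F_1(\mathbf 0)=0$, and let $H$ be a set of fewer than $k^2/4$ variables. For some $j$, bucket $j$ and the cells with addresses $(j,\cdot)$ together contain fewer than $k/4$ variables of $H$. So there is an integer $a$ with $k/2\le a\le3k/4$ such that $H$ misses the cell $(j,a)$. There is also a set $A$ of size $a$ such that $H$ misses $\{x_{j,i}:i\in A\}$. Set these variables to $1$, write $\Enc(d(T_{j,A}))$ in the cell $(j,a)$, and leave everything else $0$. The result is a $1$-input that is zero on $H$. Hence $H$ is not a certificate at $\mathbf 0$.
\end{proof}

\begin{lemma}
\label{lem:F1-compare}
$F_1$ has comparison cost $O(\log^2k)$.
\end{lemma}

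\begin{proof}
Let the addresses be $(j,a)$ and $(j',a')$. Whenever we read a field whose value is out of range, we name its cell and stop.

Suppose $j\ne j'$. Read the ranks $r$ and $r'$ that the two cells claim for the pair $\{j,j'\}$, and assume by symmetry that $r\le r'$. Query $x_{j,\pi_{jj'}(r)}$. The first cell can accept only if this bit is $1$, and the second only if it is $0$.

Suppose $j=j'$, so that $a\ne a'$. Let $p_i$ and $p'_i$ be the counts claimed by the two cells, and put $p_0=p'_0=0$. Read $p_k$ and $p'_k$. If $p_k\ne a$ or $p'_k\ne a'$, name the offending cell. Otherwise $p_k\neq p'_k$, and binary search finds an $i$ with $p_{i-1}=p'_{i-1}$ and $p_i\ne p'_i$ after reading $O(\log k)$ fields. Query $x_{j,i}$. It differs from $p_i-p_{i-1}$ or from $p'_i-p'_{i-1}$, and the corresponding cell does not accept.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}(a)]
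By Lemmas~\ref{lem:coded} and~\ref{lem:F1-compare}, a restriction with at most $N$ free variables has $\dqc(F_1|_\rho)=O((k+N/k)\log k)$. For $N=O(k^2)$ this is $O(k\log k)$. Let $f$ be the parity of $F_1$ and a fresh bit, and apply Lemma~\ref{lem:F1-hard} and Fact~\ref{fact:xor}.
\end{proof}

\subsection{Bounded-error randomized query complexity}

Here we start from the Tribes function, as in \cite{GNRS24}. Let $\ell=\lceil2\log k\rceil$, and let $x$ consist of $\ell$ Boolean $k\times k$ matrices. A term of $\mc T$ specifies, for each matrix, either one all-zero row (type $0$) or one entry equal to $1$ in every row (type $1$). Its address is its vector of types in $\zone^\ell$. Terms with different addresses conflict. Every $x$ satisfies some term, so the terms it satisfies share a single address $a(x)$.

The description of a term lists its address and its chosen row and column indices in fixed fields, padded to a common length, followed by a bit $1$. Let $F_2$ be the resulting coded cheat sheet. It has $w=\ell k$, $k^2\le t<2k^2$ and $m=\Theta(k\log^2k)$.

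As in \cite[Claim~4.5]{KMN26}, the comparison cost is $O(\log k)$. Choose a matrix on which the two addresses differ. Read the row claimed to be zero by one cell, read the column in which the other cell claims a $1$ for that row, and query this entry. An index out of range disqualifies its cell, and otherwise the entry disqualifies one of the two.

The next lemma is a direct version, for this function, of the cheat-sheet lower bound of \cite{ABK16}.

\begin{lemma}
\label{lem:F2-hard}
$k^2/15\le\rqc(F_2)\le\dqc(F_2)=O(k^2\log k)$.
\end{lemma}

\begin{proof}
For the upper bound, read $x$ and then the cell $a(x)$.

Consider an algorithm with error at most $1/3$ that makes at most $\Delta$ queries and never repeats one. For every $x$ we have $F_2(x,\mathbf 0)=0$, and changing only the cell $a(x)$ can make the value $1$. So on input $(x,\mathbf 0)$ the algorithm queries the cell $a(x)$ with probability at least $1/3$.

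Let $x$ have exactly one $1$ in each row of each matrix, in independent uniformly random positions, and run the algorithm on $(x,\mathbf 0)$. A query that is among the first $k/2$ made to its row finds a $1$ with conditional probability at most $2/k$. At most $2\Delta/k$ rows receive more than $k/2$ queries. Hence the run finds at most $4\Delta/k$ ones in expectation. Also, there is an address $a$ whose cell is queried in this run with probability at most $\Delta/t\le\Delta/k^2$. Fix such an $a$.

Obtain $x'$ from $x$ as follows. In each matrix to which $a$ assigns type $0$, choose an independent uniformly random row and erase its $1$. Then $a(x')=a$. With the same coins, the runs on $(x,\mathbf 0)$ and $(x',\mathbf 0)$ coincide unless the first run finds an erased $1$. The erased rows are independent of the first run, so this has probability at most $(4\Delta/k)/k$. Therefore $1/3\le\Delta/k^2+4\Delta/k^2$, that is, $\Delta\ge k^2/15$.
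\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:query}(b)]
Take $f=F_2$. By Lemma~\ref{lem:F2-hard}, $\rqc(f)=\Omega(k^2)$ and the restriction has $N=O(k^2\log k)$ free variables. Lemma~\ref{lem:coded} gives $\dqc(f|_\rho)=O(k\log^2k+N/(k\log k))=O(k\log^2k)$.
\end{proof}

\subsection{\texorpdfstring{$\AND$- and $\OR$-decision trees}{AND- and OR-decision trees}}

\begin{proof}[Proof of Theorem~\ref{thm:and}]
Negating all inputs exchanges $\dqc_\wedge$ with $\dqc_\vee$ and $\dqc_0$ with $\dqc_1$, so we treat $\dqc_\wedge$ and $\dqc_0$. In both cases the bound $\mc M(f)=O(\log n)$ is the case $N=n$ of the bound for restrictions.
\begin{description}
\item[$\mc M=\dqc_\wedge$:] Let $f(x)$ be the parity of the number of leading ones of $x$, a form of Beigel's \textsc{Odd-Max-Bit} function \cite{Bei94}. On the inputs $1^i0^{n-i}$, for $0\le i\le n$, an $\AND$ query is a threshold test on $i$. So the values of $i$ that reach a given leaf form an interval. Since $f$ alternates on these inputs, a tree needs $n+1$ leaves, and $\dqc_\wedge(f)\ge\log(n+1)$.

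The value of $f|_\rho$ is determined by the first free variable that equals $0$, if there is one. Binary search over prefixes of the free variables finds it with $\lceil\log(N+1)\rceil$ $\AND$ queries.

\item[$\mc M=\dqc_0$:] Let $r=\lfloor\frac12\log n\rfloor$. Following Erd\H os \cite{Erd63}, fix a tournament on $[n]$ in which every set of $r$ vertices is beaten by a common vertex. A random tournament fails to have this property with probability at most $n^r(1-2^{-r})^{n-r}<1$. Let $f(x)=1$ if there is a vertex $v$ with $x_v=0$ such that $x_u=1$ for every $u$ that beats $v$.

Every vertex is beaten by another, so $f(\mathbf 0)=0$. For a set $H$ of $r$ vertices, let $v$ beat all of $H$. The input whose set of zeros is $H\cup\{v\}$ is a $1$-input. Hence $\dqc_0(f)\ge\cert(f,\mathbf 0)>r$.

Now fix $\rho$, and call a variable \emph{known} once it is fixed or queried. A vertex $v$ is a \emph{candidate} if $x_v$ is not known to be $1$ and no vertex that beats $v$ is known to be $0$. Let $U$ be the set of candidates whose value is unknown, so that initially $|U|\le N$. While $U\ne\emptyset$, query a vertex of $U$ that beats at least $(|U|-1)/2$ others in $U$. Every answer shrinks $U$, and an answer $0$ at least halves $|U|+1$. So at most $\log(N+1)$ answers are $0$.

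When $U$ is empty, every candidate is known to be $0$. There is then at most one candidate, because of any two vertices one beats the other. If there is none, output $0$. Otherwise query the vertices that beat it, stopping at the first $0$.\qedhere
\end{description}
\end{proof}

\begin{remark}
These functions have complexity logarithmic in the number of variables, whereas the examples in \cite{KMN26} have polynomial complexity. Our results improve the latter regime too. By Lemma~\ref{lem:F1-hard} and Fact~\ref{fact:relations}, $\dqc_0(F_1)$ and $\dqc_\wedge(F_1)$ are $\Theta(k^2)$. So $F_1$ gives exponent $1/2$ for these two measures, and negating its inputs does the same for $\dqc_1$ and $\dqc_\vee$.
\end{remark}

\section{Negative Results III: Restrictions with Many Free Variables}
\label{sec:large}

This section proves Theorem~\ref{thm:large}. Let $g$ be the $\OR$ of the terms $T_{j,A}$ from Lemma~\ref{lem:pabbaraju}. It has $k^2$ variables and at most $k2^k$ terms, and $g(\mathbf 0)=0$. Give each term its own non-zero \emph{name} of $O(k)$ bits.

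\begin{definition}
\label{def:F3}
The input of $F_3$ contains a string $x_v\in\zone^{k^2}$ for each variable $v$ of $g$. Put $z_v=g(x_v)$, so that $z$ is itself an input to $g$. For each term $T$ of $g$, the input also contains a cell $Y_T$. This cell has one field of $O(k)$ bits for each positive variable $v$ of $T$.

The cell $Y_T$ \emph{accepts} if $z$ satisfies $T$ and, for every positive variable $v$ of $T$, the field for $v$ names a term of $g$ that $x_v$ satisfies. We set $F_3=1$ if and only if some cell accepts.
\end{definition}

We call a term \emph{outer} when it is applied to $z$, and \emph{inner} when it is applied to some $x_v$.

\begin{lemma}
\label{lem:F3-hard}
$\cert(F_3,\mathbf 0)\ge k^4/16$ and $\dqc(F_3)=O(k^4)$.
\end{lemma}

\begin{proof}
For the upper bound, read every $x_v$. Then read the cell of the unique outer term that $z$ satisfies, if there is one.

For the lower bound, note that $F_3(\mathbf 0)=0$, and let $H$ be a set of fewer than $k^4/16$ variables. Call $v$ \emph{blocked} if $H$ contains at least $k^2/4$ variables of $x_v$. Fewer than $k^2/4$ indices are blocked, so some bucket $j$ of $z$ contains fewer than $k/4$ of them. Hence at least $\binom{3k/4}{k/2}>k^4$ outer terms $T_{j,A}$ have no blocked positive variable. Choose one, $T$, whose cell is disjoint from $H$.

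Let $v$ be a positive variable of $T$. Some bucket of $x_v$ contains fewer than $k/4$ variables of $H$, so there is an inner term whose positive variables avoid $H$. Set exactly these variables of $x_v$ to $1$, and write the name of the inner term in the field for $v$ in $Y_T$. Do this for every positive variable of $T$, and leave everything else $0$. The ones of $z$ are then exactly the positive variables of $T$, so $Y_T$ accepts. This is a $1$-input that is zero on $H$.
\end{proof}

\begin{lemma}
\label{lem:F3-restricted}
If $N\ge2$ and $\rho$ has at most $N$ free variables, then $\dqc(F_3|_\rho)=O(k^3\log N)$.
\end{lemma}

\begin{proof}
The algorithm again has three stages, and it discards only cells that do not accept.
\begin{description}
\item[Stage 1:] At most $N$ cells contain a free variable, and their outer terms conflict pairwise. By Lemma~\ref{lem:split}(b), $O(k\log N)$ queries to $z$ discard all but at most one of these cells. We answer each query to $z_v$ by reading $x_v$. The cost is $O(k^3\log N)$.

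\item[Stage 2:] All other cells are fixed by $\rho$. Discard those with a field that names no term, and let $\mc L$ be the set of the remaining fixed cells. We show that if $|\mc L|\ge2$, then a round of $O(k)$ queries discards at least a $1/(48k)$ fraction of $\mc L$.

Apply Lemma~\ref{lem:split}(a) to the outer terms of the cells in $\mc L$. It gives a variable $v$ such that the sets $\mc L^+$ and $\mc L^-$ of cells whose outer term contains $v$ positively and negatively both have size at least $|\mc L|/(24k)$. Each cell in $\mc L^+$ names an inner term for $x_v$, and this term is known from $\rho$. We discard the cell as soon as that term is falsified.

Repeat the following step while more than half of $\mc L^+$ survives and no inner term is named by at least half of the survivors. Two independent random survivors name different inner terms with probability at least $1/2$, and different terms conflict. So Lemma~\ref{lem:split}(a) gives a variable of $x_v$ whose query discards at least a $1/(24k)$ fraction of the survivors. Query it. This loop stops after $O(k)$ queries.

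If at most half of $\mc L^+$ survives, the round ends. Otherwise some inner term is named by at least half of the survivors, and we evaluate it with at most $6k$ queries. If it is false, then at most half of $\mc L^+$ now survives. If it is true, then $z_v=1$ and we discard all of $\mc L^-$. In each case at least $|\mc L|/(48k)$ cells have been discarded.

Initially $|\mc L|\le k2^k$, so after $O(k^2)$ rounds at most one fixed cell remains. The cost is $O(k^3)$.

\item[Stage 3:] At most two cells remain. For each remaining cell $Y_T$, read the cell and read $x_v$ for the at most $6k$ variables $v$ of $T$. This decides whether the cell accepts, at cost $O(k^3)$.\qedhere
\end{description}
\end{proof}

Let $f$ be the parity of $F_3$ and a fresh bit. Theorem~\ref{thm:large} follows from Lemmas~\ref{lem:F3-hard} and~\ref{lem:F3-restricted} and Fact~\ref{fact:xor}.

\section{A Positive Result: Condensing Block Sensitivity}
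\label{sec:positive}

The restriction used for block sensitivity in \cite{KMN26} leaves whole sensitive blocks free. When certificates are short, most variables of these blocks can be fixed instead.

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
By negating the output and some inputs, we may assume that $b=0$ and that $m=\bs_0(f)$ is attained at $\mathbf 0$. Identify each input with its set of ones. Let $B_1,\dots,B_m$ be disjoint sets with $f(B_i)=1$. Let $C_i$ be a certificate at $B_i$ of size at most $w=\cert_1(f)$, and put $t=\lfloor m/\sqrt w\rfloor$.

For a set $I\subseteq[m]$ of size $t$, let $E$ be the union of the sets $C_i\cap B_j$ over distinct $i,j\in I$. The blocks are disjoint, so $\sum_{i\ne j}|C_i\cap B_j|\le mw$, where the sum is over all of $[m]$. A uniformly random $I$ contains two given indices with probability at most $t^2/m^2$. Hence we can fix $I$ with $|E|\le t^2w/m\le m$.

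Let $U=\big(\bigcup_{i\in I}B_i\big)\setminus E$, and let $Y$ be a maximal subset of $U$ with $f(Y)=0$. Every variable of $U\setminus Y$ is sensitive at $Y$, so $|U\setminus Y|\le\s_0(f)\le m$. Let $\rho$ leave $E\cup(U\setminus Y)$ free and fix all other variables as in $Y$. It has at most $2m$ free variables.

Let $i\in I$. Since $Y\subseteq U$, we have $Y\cap C_i\subseteq B_i$. So $Y\cup B_i$ agrees with $B_i$ on $C_i$, and $f(Y\cup B_i)=1$. The sets $B_i\setminus Y$, for $i\in I$, are therefore $t$ disjoint sensitive blocks of $f|_\rho$ at its all-zero input.
\end{proof}

For the function of Theorem~\ref{thm:bs}, Lemma~\ref{lem:bs-unrestricted} and this proposition give a restriction with $O(q^5)$ free variables and block sensitivity $\Omega(q^3)$. Our analysis of that function is thus tight up to the factor $\log q$.

\section{Conclusion}
\label{sec:conclusion}

The condensation exponent is $1/2$ for deterministic query complexity and for ordinary and unambiguous certificate complexity, and it is $0$ for $\AND$- and $\OR$-decision trees. The following questions remain open.
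\begin{enumerate}
\item The exponents of $\bs$ and $\fbs$ lie in $[1/2,3/5]$. What are they? By Proposition~\ref{prop:positive}, functions witnessing the exponent $1/2$ for $\bs$ must have both $\cert_0$ and $\cert_1$ at least $\bs^{1-o(1)}$.
\item The exponents of $\rqc_0$ and $\rqc$ lie in $[1/3,1/2]$. Our upper bounds use deterministic algorithms for the restricted functions, and the positive result of \cite{KMN26} for $\dqc$ suggests that going below $1/2$ would require randomized ones.
\item What is the exponent of $\dqc$, or of $\cert$, when polynomially many free variables are allowed? By \cite{KMN26} and Theorem~\ref{thm:large}, it lies in $[1/2,3/4]$.
\item Is the logarithmic factor in Theorem~\ref{thm:query}(a) necessary?
\end{enumerate}

\end{document}
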